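\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathcal S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\title{Many Constant Scalar Curvature Metrics\\ on Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M',g')$ and $(M'',g'')$ be compact Riemannian $n$-manifolds, $n\ge3$, with positive Yamabe invariant, and join them by a neck of small radius $t$. Under a nondegeneracy hypothesis, Joyce found three metrics of constant scalar curvature in the resulting conformal class on $M'\#M''$.

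We show that there are at least $\delta\log(1/t)$ such metrics, pairwise non-isometric, where $\delta>0$ is independent of $t$. We assume only that neither summand is conformal to the round sphere. There is no nondegeneracy hypothesis, no flatness hypothesis and no restriction on the dimension. The metrics resemble chains of round spheres, with $M'$ and $M''$ crushed at the two ends.

The assumption cannot be dropped. The order $\log(1/t)$ cannot be improved, as it is the true order for $\RP^n\#\RP^n$.

\smallskip\noindent{\bf MSC classifications:} primary 53C21, secondary 58E11, 35J61.
\end{abstract}

\section{Introduction}\label{s1}

Let $(M',g')$ and $(M'',g'')$ be compact connected Riemannian manifolds of dimension $n\ge3$, with marked points $m',m''$. Punctured neighbourhoods of these points are almost conformal to half-cylinders. Truncating the half-cylinders and joining them gives a family of conformal classes $[\gamma_T]$ on $M=M'\#M''$, with a neck close to $[0,T]\times\Sph^{n-1}$. The length $T$ is a fixed multiple of $\log(1/t)$, where $t$ is the radius of the balls removed.

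Joyce \cite{Joyc} described metrics of constant scalar curvature in $[\gamma_T]$ for large $T$. When their scalar curvature is not positive they are unique up to scale. When $g',g''$ have scalar curvature $n(n-1)$, and $n$ is not an eigenvalue of either Laplacian, he found three such metrics, in which $M'$, $M''$ or neither is crushed. In this paper we ask how many there are. Write $N(T)$ for the number of isometry classes of metrics of scalar curvature $n(n-1)$ in $[\gamma_T]$. Our main result, Theorem \ref{main}, says that
\begin{quote}\it
if $M'$ and $M''$ have positive Yamabe invariant and neither is conformal to the round sphere, then $N(T)\ge\delta T$ for some $\delta>0$ and all large $T$.
\end{quote}
This holds for all $n\ge 3$ and all points $m',m''$. It covers every pair satisfying Joyce's hypothesis, since the round sphere does not satisfy it. The hypotheses and the order of growth are both sharp. The constant $\delta$ depends on the data, and we do not prove an upper bound for $N(T)$ for general summands.

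Our method is to insert $k$ round spheres into the neck, where $k$ may be proportional to $T$. Neighbouring spheres attract each other, each summand attracts the sphere nearest to it, and we get a solution when these forces balance. Two points need care. The errors in the $k$ balancing conditions must not accumulate along the chain, and we prevent this with a conservation law. The end spheres may also have no nondegenerate equilibrium. We get round this by showing that the potential of a summand is a positive homogeneous polynomial, which forces a Brouwer degree to be $\pm1$.

Other authors have studied related questions. Mazzeo, Pollack and Uhlenbeck \cite{MPU} extended the connected sum construction to nondegenerate noncompact summands. Linear growth of the number of solutions with the length is known on $\Sph^1\times\Sph^{n-1}$, where the equation reduces to an o.d.e.; see Kobayashi \cite{Koba} and Schoen \cite{Scho2}. Pollack \cite{Poll} showed that any positive conformal class can be changed by a $C^0$-small amount to have arbitrarily many solutions. There the class is chosen in the course of the construction, whereas here it is given.

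Balanced chains of spheres go back to Schoen's work \cite{Scho1} on the singular Yamabe problem. Byde \cite{Byde} and Silva Santos \cite{Sant} attached Delaunay ends to compact manifolds under flatness hypotheses, and Ratzkin \cite{Ratz} glued such ends to each other. The idea of avoiding nondegeneracy by starting from a small multiple of the Green's function appears in \cite[\S6]{Byde}. Closest to our analysis at the two ends is the recent work of Chen and Ma \cite{ChMa}, who construct complete metrics on any positive manifold with two or more punctures. The division into three cases in our appendix, and the sign of the leading term in each, occur there. They have their roots in work of Brendle \cite{Bren}, Khuri, Marques and Schoen \cite{KMS}, and Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ}. We prove the forms that we need.

The rest of this section fixes notation. In \S\ref{s2} we define the chains and solve the Yamabe equation up to $n+1$ obstructions for each sphere, uniformly in $k$. In \S\ref{s3} we compute the obstructions, make them vanish, and prove the main theorem. We also show that a nondegenerate summand may be kept rather than crushed. Sharpness is proved in \S\ref{s4}. The longest calculation, that of the force exerted by a summand, is left to the appendix.

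\subsection{Analytic preliminaries}\label{s11}

Throughout the paper
\[
a=\frac{n-2}{2},\qquad b=\frac{n-2}{4(n-1)},\qquad q=\frac{n+2}{n-2},\qquad \kappa=\frac{n(n-2)}4 .
\]
Let $\Delta_g\ge0$ be the Laplacian and $S_g$ the scalar curvature of $g$, and put $L_g=\Delta_g+bS_g$. The metric $u^{2/a}g$ has scalar curvature $n(n-1)$ exactly when
\begin{equation}\label{yam}
L_gu=\kappa u^q .
\end{equation}

Let $\Cyl=\R\times\Sph^{n-1}$, with coordinates $(s,\theta)$, product metric $\gamma_0$ and volume form $\dd V_0$. We identify it conformally with $\R^n\setminus\{0\}$ by $x=e^{-s}\theta$. Its conformal Laplacian is $L_0=-\pd_s^2+\Delta_\theta+a^2$. For $\tau\in\R$ and $z\in\R^n$ put $\an z=(1+|z|^2)^{1/2}$ and
\[
U=U_{\tau,z}=\bigl(\an z\cosh(s-\tau)-z\cdot\theta\bigr)^{-a}.
\]
This solves \eqref{yam} on $\Cyl$, because $U^{2/a}\gamma_0$ is the round metric
\begin{equation}\label{round}
\frac{4\lambda^2|\dd x|^2}{(\lambda^2+|x-\xi|^2)^2},\qquad (\xi,\lambda)=\frac{e^{-\tau}}{\an z}\,(z,1).
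\end{equation}
Write $\pd_0=\pd/\pd\tau$ and $\pd_\alpha=\pd/\pd z^\alpha$ for $1\le\alpha\le n$. For bounded $z$, $U$ is comparable to $e^{-a|s-\tau|}$, and its derivatives in $s,\theta,\tau,z$ are $O(U)$. As $s-\tau\to\pm\infty$ we have
\begin{equation}\label{tails}
U=A^\pm e^{\mp as}\bigl(1+O(e^{-|s-\tau|})\bigr),\qquad A^\pm=\bigl(2e^{\pm\tau}/\an z\bigr)^a,
\end{equation}
and this expansion may be differentiated. Choose smooth functions $V^0,\dots,V^n$ of $(s-\tau,\theta,z)$, supported in $|s-\tau|\le1$, with $\int V^\alpha\pd_{\alpha'}U\,\dd V_0=\delta^\alpha_{\alpha'}$. Fix also a smooth $\chi:\R\to[0,1]$ which is $0$ for $s\le\frac12$ and $1$ for $s\ge1$.

\subsection{Cylindrical ends}\label{s12}

Suppose $M'$ has positive Yamabe invariant. By Cao \cite{Cao} and G\"unther \cite{Gunt}, some metric conformal to $g'$ has determinant $1$ near $m'$ in its own normal coordinates $x$. After a homothety this holds for $|x|\le1$. The metric is then $\exp H(x)$, where the matrix $H$ is symmetric and trace-free, $H(x)x=0$ and $H=O(|x|^2)$.

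If $H$ vanishes at $0$ to order at most $a$, let $d$ be this order and $H_d\ne0$ the leading Taylor term. Otherwise let $d=\lfloor a\rfloor+1$. In both cases $H=O(|x|^d)$. Put $\nu=\min(d,a)$, so that $\nu\ge\frac12$.

Let $\gamma'$ be a metric on $X'=M'\setminus\{m'\}$ which is conformal to $g'$ and equals $|x|^{-2}\exp H$ for $0<|x|\le1$. Put $s=-\log|x|$ there, and $s=0$ on the rest of $X'$. On the end $s\ge0$ we have $\gamma'=\dd s^2+\gamma_s$, where $\gamma_s$ is the round metric of $\Sph^{n-1}$ composed with $\exp h$, and $h(s,\theta)=H(e^{-s}\theta)$. The tensor $h$ is trace-free and tangent to the slices $\{s\}\times\Sph^{n-1}$, and it is $O(e^{-ds})$ with all derivatives. In particular the volume form on the end is $\dd V_0$.

For any trace-free tangential $h$, the conformal Laplacian of $\dd s^2+\gamma_s$ is
\[
-\pd_s^2+\Delta_{\gamma_s}+bS_{\gamma_s}-\tfrac b4|\pd_s\gamma_s|^2=L_0+E^1_h+E^2_h+O(h^3).
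\]
Here $E^i_h$ is homogeneous of degree $i$ in $h$, and is a symmetric operator on each slice. With derivatives taken on $\Sph^{n-1}$,
\[
E^1_hu=\Div(h\nabla u)+b(\Div\Div h)u .
\]

\begin{lem}\label{slice}
On every slice, $\int U E^1_hU\,\dd\theta=0$ and $\int\pd_\alpha U\,E^1_hU\,\dd\theta=0$.
\end{lem}

\begin{proof}
Integrating by parts, $2(n-1)$ times the first integral is
\[
\int\an{h,\,(n-2)U\nabla^2U-n\nabla U\otimes\nabla U}\,\dd\theta .
\]
The second tensor is a function times $\nabla^2(U^{-1/a})$. This is pure trace, as $U^{-1/a}$ is the restriction of an affine function of $\theta$. So the integral is zero. Differentiating in $(\tau,z)$ gives the second identity.
\end{proof}

\begin{lem}\label{kernel}
Suppose $\phi=O(e^{|s|/4})$.
\begin{itemize}
\item[(i)] If $L_0\phi=0$ on $\Cyl$, or $L_{\gamma'}\phi=0$ on $X'$, then $\phi=0$.
\item[(ii)] If $L_0\phi-\kappa qU^{q-1}\phi=\sum_\alpha c^\alpha V^\alpha$ on $\Cyl$ and $\int\phi V^\alpha\dd V_0=0$ for all $\alpha$, then $\phi=0$ and all $c^\alpha=0$.
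\end{itemize}
\end{lem}

\begin{proof}
In (ii), integrating against $\pd_\alpha U$ gives $c^\alpha=0$. Now transfer each equation to $\Sph^n$ or $M'$ by conformal covariance. As $a>\frac14$, the solution is $o(r^{2-n})$ at distance $r$ from a puncture, so it extends smoothly. In (i) it vanishes, because the conformal Laplacian is positive. In (ii) it lies in the kernel of $\Delta-n$ on $\Sph^n$. So $\phi$ is a combination of the $\pd_\alpha U$, and the orthogonality conditions give $\phi=0$.
\end{proof}

We use primes and double primes to distinguish the objects attached to $M'$ and $M''$.

\subsection{The positive mass theorem}\label{s13}

The following theorem is needed only when $d>a$. It is due to Schoen and Yau \cite{ScYa,Scho2} for $n\le7$, and to Witten \cite{Witt} for spin manifolds. For all dimensions see Brendle and Wang \cite{BrWa}, and for the form stated here see Khuri, Wang and Wang \cite[Th.~1.1]{KWW}.

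\begin{thm}\label{pmt}
Let $X$ be a complete connected scalar-flat $n$-manifold with one end, which is asymptotically flat of order greater than $(n-2)/2$. Then its ADM mass is nonnegative, and is zero only if $X$ is isometric to $\R^n$.
\end{thm}

\section{Chains of spheres on connected sums}\label{s2}

In this section and the next, $M'$ and $M''$ have positive Yamabe invariant and neither is conformal to the round sphere. We define the conformal classes in \S\ref{s21} and the approximate solutions in \S\ref{s22}. In \S\ref{s23} and \S\ref{s24} we correct the approximate solutions, with estimates that do not depend on the number of spheres.

\subsection{The conformal classes}\label{s21}

\begin{dfn}
Let $x',x''$ be coordinates centred at $m',m''$ and orthonormal at these points. For large $T$, form $M$ by deleting small balls and identifying $x'=e^{-s}\theta$ with $x''=e^{s-T}\theta$. A family of conformal classes $[\gamma_T]$ on $M$ is {\it admissible} if, for some $\beta\in(0,\frac14)$, representatives $\gamma_T$ can be chosen such that
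\begin{itemize}
\item[(i)] $\gamma_T$ is conformal to $g'$ on the side $s\le\beta T$, and to $g''$ on the side $s\ge T-\beta T$;
\item[(ii)] $\|\gamma_T-\gamma_0\|_{C^4}=O(e^{-\beta T})$ on $\beta T-1\le s\le T-\beta T+1$.
\end{itemize}
\end{dfn}

If $g',g''$ are conformally flat near $m',m''$, we may use conformally flat coordinates and take the class of $\gamma_0$ on the whole neck. We call this a {\it flat family}. These are the classes of \cite[\S2.2]{Joyc}, with $T=12\log(1/t)$. Their curved versions in \cite[\S3.4]{Joyc}, which are cut off between radii $t^2$ and $t$, are also admissible.

The change from $x'$ to suitably rotated coordinates as in \S\ref{s12} is a translation in $s$ up to an error $O(e^{-s})$, with all derivatives. We can cut off this error where $s$ is comparable to $\beta T$, and do the same for $x''$. So after decreasing $\beta$ and changing $T$ by a constant, we may assume that $\gamma_T=\gamma'$ for $s\le\beta T$ and $\gamma_T=\gamma''$ for $s\ge T-\beta T$. We extend $s$ to $M$ by the values $0$ and $T$, and write $L=L_{\gamma_T}$.

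On the neck $0\le s\le T$ we then have
\begin{equation}\label{Lexp}
\begin{gathered}
L=L_0+E^1+O(\eta^2),\qquad E^1=O(\eta),\\
\text{where}\quad\eta=e^{-d's}+e^{-d''(T-s)}+e^{-\beta T/2}.
\end{gathered}
\end{equation}
The bounds refer to the coefficients of the operators. Here $E^1$ is $E^1_{h'}$ for $s\le\beta T$, is $E^1_{h''}$ for $s\ge T-\beta T$, and is zero in between. So Lemma \ref{slice} applies to $E^1$ on each slice.

\begin{lem}\label{pos}
The first eigenvalue of $L$ is positive for large $T$.
\end{lem}

\begin{proof}
A metric of positive scalar curvature in $[g']$ gives a function $v'>0$ on $X'$ with $L_{\gamma'}v'>0$, which is $O(e^{-as})$ with its derivatives. Cut it off near $s=\beta T$, and define $v''$ likewise. Fix $r$ so large that $bS_{\gamma_T}\ge a^2/2$ on $r\le s\le T-r$. For a large fixed $C$, the function $\chi(s-r)\chi(T-s-r)+C(v'+v'')$ is positive, and for large $T$ so is its image under $L$.
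\end{proof}

\subsection{Inserting $k$ spheres into the neck}\label{s22}

Let $\ell$ be large and put $f=e^{-a\ell}$. The spheres will be about $\ell$ apart, and all the forces will be of size $f$. For each summand put $\mu=2\nu$, and let $\sigma$ be the large solution of
\begin{equation}\label{sigma}
e^{-\mu\sigma}=f\quad\text{if }d\ne a,\qquad \sigma e^{-\mu\sigma}=f\quad\text{if }d=a .
\end{equation}
Put $\eps=e^{-\nu\sigma}$. Then $\ell/2\le\sigma\le n\ell$ and $(f/n\ell)^{1/2}\le\eps\le f^{1/2}$.

Let $k\ge k_0=\lceil4n/\beta\rceil+1$ be an integer, and suppose that
\begin{equation}\label{Tell}
T=\sigma'+\sigma''+(k-1)\ell .
\end{equation}
The bound $k\ge k_0$ gives
\begin{equation}\label{k0}
\sigma'+\ell,\ \sigma''+\ell\le\beta T/3\qquad\text{and}\qquad Te^{-\beta T/2}=O(f^2).
\end{equation}

Fix $R\ge1$. The parameters of a chain are $y_0,\dots,y_k\in[-R,R]$ with $\sum y_j=0$, and $z_1,\dots,z_k\in\R^n$ with $|z_j|\le R$. Define $\tau_1<\dots<\tau_k$ by
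\[
\tau_1=\sigma'+y_0,\qquad \tau_{j+1}-\tau_j=\ell+y_j,\qquad T-\tau_k=\sigma''+y_k .
\]
{\it From now on, $O(\cdot)$ and $o(\cdot)$ refer to $\ell\to\infty$ with $R$ fixed, and are uniform in $k$, $j$ and the parameters.}

Write $U_j,V_j^\alpha,A_j^\pm$ for the objects of \S\ref{s11} with parameters $(\tau_j,z_j)$. Put
\[
W_j=\chi(s)\chi(T-s)U_j,\qquad W=\sum_jW_j,\qquad e_j=LW_j-\kappa W_j^q .
\]
The slices $s=s_j:=\frac12(\tau_j+\tau_{j+1})$, for $1\le j<k$, divide $M$ into {\it cells} $K_1,\dots,K_k$, with $\{s=\tau_j\}\subset K_j$. Summing geometric series, we find that on $K_j$ the function $\hat W_j=W-W_j$ satisfies
\begin{equation}\label{others}
\hat W_j=O(W_j),\qquad W_j\hat W_j=O(f),\qquad \hat W_j=O(f^{1/2}),
\end{equation}
the last with all derivatives. By \eqref{Lexp}, $e_j$ and $\pd_\alpha e_j$ are $O(\eta U_j)$, and they vanish off the neck. Since $e^{-d's}\le\eps'e^{-\nu'(s-\sigma')}$, and similarly at the other end, \eqref{k0} gives
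\begin{equation}\label{etasmall}
\sup_{[s_1,s_{k-1}]}\eta+\int_{s_1}^{s_{k-1}}\eta\,\dd s=o(f^{1/2}).
\end{equation}

Put $\vartheta=\min(1,q/2)>\frac12$, and define a weight on $M$ by
\[
\omega(s)=\eps'e^{-(s-\sigma')_+/4}+\eps''e^{-(T-\sigma''-s)_+/4}+f^\vartheta .
\]
Then $\log\omega$ is a $\frac14$-Lipschitz function of $s$.

\begin{lem}\label{error}
$LW-\kappa W^q=O(\omega)$.
\end{lem}

\begin{proof}
The left side is $\sum e_j-\kappa(W^q-\sum W_j^q)$. On $K_j$ the bracket is $O(W_j^{q-1}\hat W_j)$, which is $O(f^\vartheta)$ by \eqref{others}. The sum $\sum U_j$ is bounded, and is $O(e^{-a(\sigma'-s)})$ for $s\le\sigma'$. Hence $e^{-d's}\sum U_j=O(\eps'e^{-\nu'(s-\sigma')_+})$. The same holds at the other end, so $\eta\sum U_j=O(\omega)$ by \eqref{k0}.
\end{proof}

\subsection{A uniform bound for the linearized operator}\label{s23}

\begin{prop}\label{linear}
For large $\ell$ and each $F\in L^\infty(M)$, there are a unique $\phi\in W^{2,2n}(M)$ and unique numbers $c_j^\alpha$ with
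\[
L\phi-\kappa qW^{q-1}\phi=F+\sum_{j,\alpha}c_j^\alpha V_j^\alpha,\qquad \int\phi V_j^\alpha\,\dd V_0=0\quad\text{for all }j,\alpha .
\]
They satisfy $\sup|\phi|/\omega+\max|c_j^\alpha|/\omega(\tau_j)\le C\sup|F|/\omega$, with $C$ independent of $\ell$, $k$ and the parameters.
\end{prop}

\begin{proof}
The system has index zero, so it is enough to prove the estimate. Suppose it fails along a sequence with $\ell\to\infty$, normalized so that the left side is $1$ and $\sup|F|/\omega\to0$.

Take any sequence of indices $j$, translate $\tau_j$ to $0$, and divide by $\omega(\tau_j)$. By interior estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution of the problem in Lemma \ref{kernel}(ii), which must be zero. So $\max|c_j^\alpha|/\omega(\tau_j)\to0$, and $\phi/\omega\to0$ within any bounded distance of the slices $s=\tau_j$.

Now choose points where $|\phi|/\omega\ge\frac12$. Their distance from all these slices tends to infinity, so $W\to0$ near them. Dividing by the value of $\omega$ at these points, we obtain in the limit a nonzero function on $X'$, $X''$ or $\Cyl$. It is $O(e^{|s|/4})$ and is annihilated by the conformal Laplacian. This contradicts Lemma \ref{kernel}(i).
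\end{proof}

\subsection{Solving the equation up to obstructions}\label{s24}

\begin{prop}\label{reduce}
For large $\ell$ there are $u=W+\phi\in C^2(M)$ and numbers $c_j^\alpha=O(\omega(\tau_j))$ such that
\begin{equation}\label{proj}
Lu-\kappa u_+^q=\sum_{j,\alpha}c_j^\alpha V_j^\alpha,\qquad \int\phi V_j^\alpha\,\dd V_0=0\quad\text{for all }j,\alpha.
\end{equation}
On each unit slab $\{|s-r|\le1\}$ the $W^{2,2n}$ norm of $\phi$, and so its $C^1$ norm, is $O(\omega(r))$. For fixed $\ell$ and $k$, the $c_j^\alpha$ and $u\in C^1(M)$ depend continuously on the parameters.
\end{prop}

\begin{proof}
The function $\phi\mapsto(W+\phi)_+^q-W^q-qW^{q-1}\phi$ has derivative $O(|\phi|^{q-1}+|\phi|)$, and $\sup\omega\to0$. So by Lemma \ref{error} and Proposition \ref{linear}, equation \eqref{proj} is the fixed point equation of a contraction of the set $\{|\phi|\le C\omega\}$, for a large constant $C$. The contraction depends continuously on the parameters. The remaining claims follow from interior elliptic estimates.
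\end{proof}

Put $\psi_j=u-W_j=\phi+\hat W_j$. From \eqref{others} and the form of $\omega$ we obtain three estimates, each of which holds in $W^{2,2n}$ on unit slabs:
\begin{equation}\label{psi}
\begin{gathered}
\psi_j=O(f^{1/2})\ \text{ on }K_j,\qquad \phi=O(\eps')\ \text{ on }K_1,\\
\phi=o(f^{1/2})\ \text{ on }\{s_1\le s\le s_{k-1}\}.
\end{gathered}
\end{equation}

\section{Existence results for positive scalar curvature}\label{s3}

It remains to choose the parameters so that all $c_j^\alpha$ vanish. In \S\ref{s31} we compute these numbers up to $o(f)$. This alone is not enough, since $k$ such errors could add up to much more than $f$. So we also estimate certain sums along the chain, with a {\it total} error $o(f)$. We solve the resulting equations in \S\ref{s32}, and state the main results in \S\ref{s33} and \S\ref{s34}.

\subsection{The forces on the spheres}\label{s31}

For $1\le j<k$ define
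\[
I_j=2a|\Sph^{n-1}|\,A_j^+A_{j+1}^-=2a\,4^a|\Sph^{n-1}|\,f\,e^{-ay_j}\an{z_j}^{-a}\an{z_{j+1}}^{-a}.
\]
In formulae concerning the $j^{\rm th}$ sphere, $\pd_\alpha$ is the derivative in $(\tau_j,z_j)$ with the other spheres held fixed. Put $Z=\pd_\alpha W_j$, and define
\begin{gather*}
N_j=u_+^q-W_j^q-qW_j^{q-1}\psi_j,\\
D_j^\alpha=\int_{K_j}\bigl(e_jZ+\psi_j\,\pd_\alpha e_j-\kappa N_jZ\bigr)\,\dd V_{\gamma_T}.
\end{gather*}
We have $|N_j|\le CW_j^{q-2}\psi_j^2$ if $q\le2$, with an extra term $C|\psi_j|^q$ if $q>2$. So on $K_j$
\begin{equation}\label{NZ}
N_jZ=O(W_j^{q-1}\psi_j^2)+o(f)W_j .
\end{equation}
By \eqref{psi} and dominated convergence, $\int_{K_j}N_jZ=o(f)$ whenever $\psi_j=o(f^{1/2})$ within bounded distances of $s=\tau_j$.

The next result gives the force exerted by a summand. It is proved in the appendix, and is the only place where we use that the summands are not round.

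\begin{prop}\label{end}
There is a homogeneous polynomial $P'(\xi,\lambda)$ of degree $\mu'$ on $\R^n\times\R$, positive for $\lambda>0$ and independent of $R,k,\ell$, such that
\[
D_1^\alpha=-\pd_\alpha I_0+o(f),\qquad\text{where}\quad I_0=f\,e^{-\mu'y_0}\an{z_1}^{-\mu'}P'(z_1,1).
\]
Likewise $D_k^\alpha=-\pd_\alpha I_k+o(f)$, where $I_k=fe^{-\mu''y_k}\an{z_k}^{-\mu''}P''(z_k,1)$.
\end{prop}

\begin{prop}\label{force}
For $1\le j\le k$ we have $c_j^\alpha=-\pd_\alpha(I_{j-1}+I_j)+o(f)$.
\end{prop}

\begin{proof}
Note that
\begin{gather*}
Lu-\kappa u_+^q=e_j+(L-\kappa qW_j^{q-1})\psi_j-\kappa N_j,\\
(L-\kappa qW_j^{q-1})Z=\pd_\alpha e_j .
\end{gather*}
Multiply \eqref{proj} by $Z$, integrate over $K_j$, and use Green's formula. By \eqref{etasmall} and \eqref{psi}, replacing $\gamma_T$ by $\gamma_0$ in the boundary terms and in the integrals of $V_j^{\alpha'}Z$ costs $o(f)$. Hence
\begin{equation}\label{green}
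c_j^\alpha=D_j^\alpha+\Bigl[\int(\psi_j\pd_sZ-Z\pd_s\psi_j)\,\dd\theta\Bigr]_{s_{j-1}}^{s_j}+o(f),
\end{equation}
where the lower term is absent for $j=1$ and the upper one for $j=k$.

At $s=s_j$, equations \eqref{tails} and \eqref{psi} give
\[
\psi_j=A_{j+1}^-e^{as}+o(f^{1/2}),\qquad Z=\pd_\alpha A_j^+e^{-as}+o(f^{1/2})
\]
in $C^1$, and both functions are $O(f^{1/2})$. So the upper term contributes $-\pd_\alpha I_j+o(f)$. In the same way the lower term contributes $-\pd_\alpha I_{j-1}+o(f)$.

For $j=1,k$ we now apply Proposition \ref{end}. For $1<j<k$ we must show that $D_j^\alpha=o(f)$. By Lemma \ref{slice}, the first term of $D_j^\alpha$ is $O(\int\eta^2U_j^2)$. The second is $O(f^{1/2}\int\eta U_j)$. Both are $o(f)$ by \eqref{etasmall}. The third is $o(f)$ by \eqref{NZ}, since $\psi_j=o(f^{1/2})$ near $s=\tau_j$.
\end{proof}

Put $\mu_0=\mu'$, $\mu_k=\mu''$ and $\mu_j=a$ for $0<j<k$, and define the {\it forces} $F_j=\mu_jI_j$. The case $\alpha=0$ of Proposition \ref{force} reads $c_j^0=F_{j-1}-F_j+o(f)$. For $1<j<k$ define
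\[
\tilde c_j=-\sum_\alpha c_j^\alpha\int V_j^\alpha\,\pd_su\,\dd V_0 .
\]
Since $\pd_su=-\pd_0U_j+O(f^{1/2})$ on $K_j$, we have
\begin{equation}\label{ctilde}
\tilde c_j=c_j^0+o(1)\max_\alpha|c_j^\alpha| .
\end{equation}

\begin{prop}\label{cons}
For $1<j<k$ we have $\tilde c_2+\dots+\tilde c_j=F_1-F_j+o(f)$.
\end{prop}

\begin{proof}
We use the Pohozaev invariant
\[
\mathcal H(s)=\int_{\Sph^{n-1}}\Bigl(\tfrac12\bigl(u_s^2-|\nabla_\theta u|^2-a^2u^2\bigr)+\frac{\kappa}{q+1}u_+^{q+1}\Bigr)\dd\theta .
\]
At $s=s_j$ we have $u=A_j^+e^{-as}+A_{j+1}^-e^{as}+o(f^{1/2})$ in $C^1$. Therefore $\mathcal H(s_j)=-F_j+o(f)$.

On the other hand $\mathcal H'=-\int(L_0u-\kappa u_+^q)u_s\,\dd\theta$. So by \eqref{proj},
\[
\mathcal H(s_j)-\mathcal H(s_1)=\sum_{i=2}^j\tilde c_i+\int_{s_1}^{s_j}\!\!\int u_s\,(L-L_0)u\,\dd\theta\,\dd s .
\]
On $K_i$ substitute $u=U_i+\psi_i$ in the last integral. The term $\pd_sU_i\,E^1U_i$ integrates to zero on each slice, by Lemma \ref{slice}. By \eqref{Lexp} and \eqref{psi}, the other terms contribute $O(\eta^2+\eta f^{1/2})$ on each unit slab. Their total is $o(f)$ by \eqref{etasmall}, however large $k$ is.
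\end{proof}

\subsection{Balancing the forces}\label{s32}

Define $\Psi'(z)=\an z^{-2\mu'}P'(z,1)$. This is a positive smooth semialgebraic function on $\R^n$ which tends to zero at infinity, so it has finitely many critical values. Let $\Omega'=\{\Psi'\ge\epsilon\}$, where $\epsilon>0$ is smaller than all of them. Then $\Omega'$ is a compact domain with smooth boundary, and the gradient flow of $\Psi'$ gives a deformation retraction of $\R^n$ onto $\Omega'$. So $\Omega'$ has Euler characteristic $1$. The field $-\nabla\log\Psi'$ points outwards on $\pd\Omega'$, and by the Poincar\'e--Hopf theorem it has degree $1$ on $\Omega'$. Define $\Psi''$ and $\Omega''$ in the same way.

We restrict to $z_1\in\Omega'$, $z_k\in\Omega''$, and $|z_j|\le1$ for $1<j<k$. Then
\[
\log(F_j/f)=-\mu_jy_j+G_j(z)\quad\text{with}\quad|G_j|\le C_1,
\]
where $C_1$ is independent of $R,k,\ell$. Now fix $R>4+4C_1$ so that the ball of radius $R$ contains $\Omega'$ and $\Omega''$. Let $\mathcal D$ be the resulting compact set of parameters $(y,z)$, of dimension $k(n+1)$.

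\begin{prop}\label{balance}
There is $\ell_0$ such that, for all $\ell\ge\ell_0$ and $k\ge k_0$, all the $c_j^\alpha$ vanish at some point of $\mathcal D$.
\end{prop}

\begin{proof}
Put $B_1=-c_1^0$, then $B_j=B_{j-1}-\tilde c_j$ for $1<j<k$, and $B_k=B_{k-1}-c_k^0$. By Propositions \ref{force} and \ref{cons},
\[
B_j=F_j-F_0+o(f)\qquad\text{for }1\le j\le k .
\]
Write $c_j^\perp=(c_j^1,\dots,c_j^n)$. Proposition \ref{force} also gives
\begin{align*}
c_j^\perp&=(F_{j-1}+F_j)\an{z_j}^{-2}z_j+o(f)\qquad\text{for }1<j<k,\\
c_1^\perp+c_1^0\an{z_1}^{-2}z_1&=-I_0\nabla\log\Psi'(z_1)+o(f),\\
c_k^\perp-c_k^0\an{z_k}^{-2}z_k&=-I_k\nabla\log\Psi''(z_k)+o(f).
\end{align*}
Define a continuous map $\Theta:\mathcal D\to\R^k\times(\R^n)^k$ as follows. Its first $k$ components are $\log(1+B_j/F_0)$. The others are the three left sides above, divided respectively by $(F_{j-1}+F_j)\an{z_j}^{-2}$, $I_0$ and $I_k$. All the $F_j$ are comparable to $f$. So each component of $\Theta$ differs by $o(1)$ from the corresponding component of
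\[
\Theta_0=\Bigl(\bigl(\log\tfrac{F_j}{F_0}\bigr)_{j=1}^k,\ -\nabla\log\Psi'(z_1),\ z_2,\dots,z_{k-1},\ -\nabla\log\Psi''(z_k)\Bigr).
\]

We claim that at each point of $\pd\mathcal D$ some component of $\Theta_0$ is bounded away from zero, uniformly in $k$. This is clear if some $z_j$ lies on the boundary of its range. Otherwise some $|y_j|$ equals $R$. Suppose that $|\log(F_j/F_0)|\le1$ for all $j$. Then $|\mu_iy_i-\mu_jy_j|\le2+2C_1$ for all $i,j$. As $\sum y_i=0$ and $\mu_j\ge\frac12$, this gives $|y_j|\le4+4C_1<R$ for all $j$, a contradiction. This proves the claim.

Hence $\Theta$ and $\Theta_0$ have the same degree for large $\ell$. The same argument lets us scale the $G_j$ down to zero without creating zeros on $\pd\mathcal D$. This turns $\Theta_0$ into a product map. One factor is the linear isomorphism $y\mapsto(\mu_0y_0-\mu_jy_j)_{j=1}^k$, and all the others have degree $1$. So $\Theta$ has degree $\pm1$, and it has a zero.

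At this zero all $B_j$ vanish, so $c_1^0=c_k^0=0$ and all $\tilde c_j=0$. The other components of $\Theta$ then give $c_j^\perp=0$ for all $j$. Finally \eqref{ctilde} gives $c_j^0=0$ for $1<j<k$.
\end{proof}

\subsection{The number of constant scalar curvature metrics}\label{s33}

We can now prove the main result.

\begin{thm}\label{main}
Let $(M',g')$ and $(M'',g'')$ be compact connected Riemannian manifolds of dimension $n\ge3$ with positive Yamabe invariant, neither conformal to the round sphere. Let $[\gamma_T]$ be an admissible family on $M'\#M''$, formed at any points $m',m''$. Then there exist $k_0$ and $\delta>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $T$ and every integer $k$ with $k_0\le k\le\delta T$, the class $[\gamma_T]$ contains a smooth metric $g_{T,k}$ of scalar curvature $n(n-1)$.
\item[(b)] As $T/k\to\infty$, the metric $g_{T,k}$ has volume $k\vol(\Sph^n)(1+o(1))$, it converges to the unit round metric with two punctures on each of $k$ disjoint regions of the neck, and it tends to zero on compact subsets of $M'\setminus\{m'\}$ and $M''\setminus\{m''\}$.
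\item[(c)] If $k\ne k'$ then $g_{T,k}$ and $g_{T,k'}$ are not isometric.
\end{itemize}
In particular, $N(T)\ge\delta T-k_0$ for all large $T$.
\end{thm}

\begin{proof}
Let $\delta=1/(2\ell_0)$, where $\ell_0$ is as in Proposition \ref{balance} and may be increased below. The right side of \eqref{Tell} is continuous in $\ell$, and lies between $(k-1)\ell$ and $2k\ell$. So if $k_0\le k\le\delta T$ then \eqref{Tell} has a solution $\ell\ge\ell_0$, which is comparable to $T/k$.

Proposition \ref{balance} gives a nonzero solution of $Lu=\kappa u_+^q$. Multiplying by $\min(u,0)$, integrating and using Lemma \ref{pos} shows that $u\ge0$. By the strong maximum principle $u>0$, and so $u$ is smooth. Put $g_{T,k}=u^{2/a}\gamma_T$. This proves (a).

On $K_j$ we have $u=W_j+O(f^{1/2})$, and $K_j$ has length $O(\ell)$. So $K_j$ has volume $\vol(\Sph^n)+o(1)$ for $g_{T,k}$. By Schauder estimates, $u-U_j\to0$ in $C^2$ on $\{|s-\tau_j|\le r\}$ for each fixed $r$. On compact subsets of $X'$ and $X''$ we have $u=O(f^{1/2})$. This proves (b).

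For (c), let $\Sigma$ be the open set where the curvature tensor of $g_{T,k}$ has norm less than twice that of the unit sphere. Fix $r$ so that each region $\{|s-\tau_j|\le r\}$ has volume at least $\frac34\vol(\Sph^n)$ for large $\ell$. These regions are connected, and lie in $\Sigma$ for large $\ell$.

Near $s=s_j$, after translating and passing to a subsequence, $f^{-1/2}u$ converges in $C^2$ to $\alpha_+e^{-as}+\alpha_-e^{as}$ with $\alpha_\pm>0$. So $f^{-1/a}g_{T,k}$ converges there to a spatial Schwarzschild metric, whose curvature vanishes nowhere. Hence $\Sigma$ misses all the slices $s=s_j$ for large $\ell$. It follows that $\Sigma$ has exactly $k$ components of volume greater than $\frac12\vol(\Sph^n)$, one in each cell. So $k$ is an isometry invariant of $g_{T,k}$.
\end{proof}

\subsection{Keeping the summands}\label{s34}

In Theorem \ref{main} both summands are crushed. Under Joyce's hypothesis either or both of them can be kept instead. So each of his three metrics has analogues with $k$ spheres inserted in the neck.

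\begin{thm}\label{keep}
In the situation of Theorem \ref{main}, suppose that $g'$ has scalar curvature $n(n-1)$, and that $n$ is not an eigenvalue of $\Delta_{g'}$. Then, after decreasing $\delta$, for $k_0\le k\le\delta T$ the class $[\gamma_T]$ also contains a metric of scalar curvature $n(n-1)$ with $k$ almost round spheres in the neck, which converges to $g'$ on compact subsets of $M'\setminus\{m'\}$ as $T/k\to\infty$. The same holds for $M''$, and the choices at the two ends are independent.
\end{thm}

\begin{proof}
We give the changes at the end $M'$, dropping primes from $d,\mu,\nu,\sigma$ and $\eps$. Write $g'=v^{2/a}\gamma'$, so that $v=A_0e^{-as}(1+O(e^{-s}))$ with $A_0>0$. Redefine $\mu=\min(2d,a)$, and define $\sigma$ by $e^{-\mu\sigma}=f$. Then $e^{-a\sigma}\le f$. The number $\eps=e^{-\nu\sigma}$ equals $f^{1/2}$ if $2d\le a$, and is a higher power of $f$ if $2d>a$.

Add $W_0=\chi(\beta T-s)v$ to $W$. Its error $LW_0-\kappa W_0^q$ is $O(f^2)$, by \eqref{k0}. Split off a new cell $K_0=\{s\le s_0\}$ from $K_1$, where $s_0=\tau_1/2$. Then \eqref{others} and Lemma \ref{error} still hold. In Proposition \ref{linear} the limit operator on $X'$ becomes $L_{\gamma'}-\kappa qv^{q-1}$. As in Lemma \ref{kernel}, its kernel corresponds to that of $\Delta_{g'}-n$, which is zero. So Proposition \ref{reduce} holds. The estimates \eqref{psi} hold too, except that when $2d>a$ the bound on $K_0\cup K_1$ is just $\phi=o(f^{1/2})$.

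We claim that $\phi=o(f^{1/2})$ in $C^1$ near $s=s_0$ in both cases. If $2d\le a$, the error $LW-\kappa W^q$ there is $O(e^{-(d+a)\sigma/2}+f^\vartheta)=o(f^{1/2})$. So any local limit of $f^{-1/2}\phi$ is a bounded solution of $L_0\hat\phi=0$, and vanishes. This proves the claim. Hence for $j=1$, equation \eqref{green} gains the lower boundary term
\[
-2a|\Sph^{n-1}|A_0\,\pd_\alpha A_1^-+o(f).
\]
Here $A_1^-=e^{-a\sigma}(2e^{-y_0}/\an{z_1})^a$, which is $o(f)$ if $2d<a$.

If $2d\le a$, the calculation of $D_1^\alpha$ in \S\ref{A2} is unchanged. If $2d>a$, its first two terms are $O(\ell\eps^2+\ell\eps f^{1/2})=o(f)$, and the third is $o(f)$ by \eqref{NZ}. So Proposition \ref{force} holds with $P'$ replaced by
\[
P'\ \text{ if }2d<a,\qquad P'+C\lambda^a\ \text{ if }2d=a,\qquad C\lambda^a\ \text{ if }2d>a,
\]
where $C=2^{a+1}a|\Sph^{n-1}|A_0$. This function is homogeneous of degree $\mu$. The corresponding $\Psi'$ is still positive, smooth and semialgebraic, and tends to zero at infinity. Proposition \ref{cons} and \S\ref{s32} therefore apply, and give a solution with $u\to v$ on compact subsets of $X'$.
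\end{proof}

\section{Sharpness of the results}\label{s4}

We show that neither the hypotheses nor the order of growth in Theorem \ref{main} can be improved. All the examples are flat families.

\subsection{Round and nonpositive summands}\label{s41}

If $M''$ is the round sphere, then forming the connected sum replaces a round ball in $M'$ by another one, attached by a M\"obius transformation. So $(M,[\gamma_T])$ is conformal to $(M',[g'])$ for every $T$, and $N(T)$ is constant. For the standard metric on $M'=\RP^n$ we get $N(T)=1$, by Obata's theorem \cite{Obat}.

If neither summand is round but one has nonpositive Yamabe invariant, then for large $T$ the metrics found in \cite[\S3.2, \S4]{Joyc} have negative scalar curvature. They are unique up to scale, and $N(T)=0$.

\subsection{Combining two projective spaces}\label{s42}

\begin{prop}
For the standard metrics on $M'=M''=\RP^n$, with $x',x''$ stereographic coordinates, the class $[\gamma_T]$ contains exactly
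\[
2\bigl\lceil T\sqrt{n-2}/\pi\bigr\rceil-1
\]
metrics of scalar curvature $n(n-1)$. In particular $N(T)=O(T)$.
\end{prop}

\begin{proof}
We follow Schoen's treatment \cite[\S2]{Scho2} of $\Sph^1\times\Sph^{n-1}$. Here $M$ is the quotient of $(\Cyl,\gamma_0)$ by the group generated by $(s,\theta)\mapsto(-s,-\theta)$ and $(s,\theta)\mapsto(2T-s,-\theta)$. A positive solution of \eqref{yam} lifts to a periodic solution on $\Cyl$, that is, to a solution on $\R^n\setminus\{0\}$ with a nonremovable singularity at $0$. Such solutions are radial, by Caffarelli, Gidas and Spruck \cite[Th.~8.1]{CGS}. So we must count the positive solutions of
\[
u''=a^2u-\kappa u^q,\qquad u'(0)=u'(T)=0 .
\]
One is constant, and the others lie on the closed orbits around it. The period is a strictly monotone function of the orbit; see \cite{BDL}. It runs from $2\pi/\sqrt{n-2}$ at the constant solution to infinity at the homoclinic orbit. So for each integer $j$ with $1\le j<T\sqrt{n-2}/\pi$ there is exactly one orbit of period $2T/j$. It gives two solutions, starting at its maximum and at its minimum.
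\end{proof}

\appendix
\section{Appendix. The force exerted by a summand}\label{A}

Here we prove Proposition \ref{end}. By symmetry we need only treat $M'$, and we drop the primes. After a preliminary calculation in \S\ref{A1}, we take the cases $d<a$, $d=a$ and $d>a$ in turn. The force comes respectively from the neighbourhood of the first sphere, from the whole region between the sphere and $M'$, and from $M'$ itself.

It is enough to argue along a sequence with $\ell\to\infty$ on which $(y_0,z_1)$ converges, and we pass to subsequences freely. Write $U=U_1$, $\psi=\psi_1$ and $(\xi,\lambda)=e^{-y_0}(z_1,1)/\an{z_1}$. We must show that
\[
D_1^\alpha=-f\,\pd_\alpha P(\xi,\lambda)+o(f).
\]

By \eqref{k0}, $\gamma_T=\gamma'$ on $K_1$. There $e_1$ and $\pd_\alpha e_1$ are $O(e^{-ds}U)$, which is $O(\eps)$. As $N_1=O(f^\vartheta)$, equation \eqref{proj} gives
\begin{equation}\label{psieq}
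L\psi-\kappa qW_1^{q-1}\psi=-e_1+\sum_\alpha c_1^\alpha V_1^\alpha+o(\eps)\qquad\text{on }K_1 ,
\end{equation}
with $c_1^\alpha=O(\eps)$. Also $\psi=\phi+\hat W_1$, where $\phi=O(\eps)$ and $\hat W_1=O(fe^{a(s-\tau_1)})$. So $\psi=O(\eps)$ for $s\le\tau_1$. Moreover $\psi/\eps$ subconverges in $C^1_{\rm loc}$ about any sequence of points with $s\le\tau_1$, and the limits are bounded functions.

Let $J(s)=\int(e_1Z+\psi\,\pd_\alpha e_1)\,\dd\theta$ be the integral over a slice, so that
\[
D_1^\alpha=\int_0^{s_1}J\,\dd s-\kappa\int_{K_1}N_1Z .
\]
By Lemma \ref{slice}, the term linear in $h$ drops out of $\int e_1Z\,\dd\theta$ for $s\ge1$. Hence for $0\le s\le s_1$,
\begin{equation}\label{Jbound}
|J(s)|\le C\sup_\theta\bigl(e^{-2ds}U^2+|\psi|\,e^{-ds}U\bigr).
\end{equation}

\subsection{The second variation at the round sphere}\label{A1}

Let $U=U_{\tau,z}$, and let $h$ be a trace-free tangential tensor on $\Cyl$ with $Uh\in H^1(\Cyl)$. For $\phi\in H^1(\Cyl)$ define
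\[
\mathcal Q(h,\phi)=\int_\Cyl\Bigl(\tfrac12UE_h^2U+\phi E_h^1U+\tfrac12\phi\bigl(L_0-\kappa qU^{q-1}\bigr)\phi\Bigr)\dd V_0,
\]
where second derivatives are integrated by parts. By Lemmas \ref{slice} and \ref{kernel} and the Fredholm alternative, $\mathcal Q(h,\cdot)$ has a unique critical point with $\int\phi V^\alpha\dd V_0=0$ for all $\alpha$. Call its critical value $Q_{\tau,z}(h)$.

We regard $h$ as a field of endomorphisms on the round sphere \eqref{round}, where it lies in $H^1$. Let $h^{TT}$ be its transverse traceless part, and put $\|h^{TT}\|^2=\int_{\Sph^n}(|\nabla h^{TT}|^2+2|h^{TT}|^2)$.

\begin{lem}\label{TT}
$Q_{\tau,z}(h)=-\frac b8\|h^{TT}\|^2$.
\end{lem}

\begin{proof}
First let $h,\phi$ be smooth and compactly supported. Then $\mathcal Q(h,\phi)$ is the second Taylor coefficient of the functional $\frac b2\int(S_g-(n-1)(n-2))\,\dd V_g$ along a path of metrics on $\Sph^n$. The path starts at the round metric $g$, which is a critical point, and has velocity $h+\frac2a(\phi/U)g$.

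The Hessian of $\int(S_g-(n-1)(n-2))\,\dd V_g$ at $g$ is well known \cite[\S4.G]{Bess}, \cite[\S1]{Scho2}. Lie derivatives of $g$ lie in its kernel, transverse traceless tensors are orthogonal for it to conformal variations, and on $h^{TT}$ it equals $-\frac12\|h^{TT}\|^2$. Write $h=h^{TT}+\mathcal L_Xg-\frac2n(\Div X)g$. Then
\[
\mathcal Q(h,\phi)=-\tfrac b8\|h^{TT}\|^2+\mathcal Q\bigl(0,\phi-\tfrac an(\Div X)U\bigr).
\]
The maps $h\mapsto h^{TT}$ and $h\mapsto\Div X$ are bounded on $H^1(\Sph^n)$, so this identity extends to general $h,\phi$ by continuity. At a critical point the last term vanishes, because a quadratic form is zero at its critical points.
\end{proof}

\begin{lem}\label{weyl}
If $d\le a$, the linearized Weyl tensor of $H_d$ on $\R^n$ is not zero.
\end{lem}

\begin{proof}
This is standard, but we include the argument. Here $d\ge2$ and $n\ge6$. Suppose that the linearized Weyl tensor vanishes. By the Bianchi identity, the linearized Schouten tensor is then the Hessian of a homogeneous polynomial $G$ of degree $d$.

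As $H_d(x)x=0$, the linearized curvature satisfies $R(\cdot,x,\cdot,x)=-\frac12d(d+1)H_d$. Taking the trace gives $\Ric(x,x)=0$, that is,
\[
(n-2)d(d-1)G+|x|^2\textstyle\sum_i\pd^2G/\pd x_i^2=0 .
\]
The operator $|x|^2\sum_i\pd^2/\pd x_i^2$ has nonnegative eigenvalues on homogeneous polynomials. So $G=0$, whence $R=0$ and $H_d=0$, a contradiction.
\end{proof}

Suppose $d\le a$, and put $\hat h=e^{-ds}H_d(\theta)$. Pair the linearized Weyl tensor with a suitable test tensor supported in $0<s<1$. By Lemma \ref{weyl} this gives a linear functional $\Lambda$, continuous on $L^2(\{0<s<1\})$, with $\Lambda(\hat h)\ne0$. It annihilates Lie derivatives and multiples of the metric. So its translates $\Lambda_m(h)=\Lambda(h(\cdot+m))$ satisfy $\Lambda_m(h)=\Lambda_m(h^{TT})$, and $\Lambda_m(\hat h)=e^{-dm}\Lambda(\hat h)$.

As $L_0\ge a^2$, conformal covariance and Kato's inequality give
\[
\int_\Cyl U^2|h^{TT}|^2\dd V_0\le C\|h^{TT}\|^2 .
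\]
With Lemma \ref{TT}, this shows that for bounded $z$
\begin{equation}\label{lower}
-Q_{\tau,z}(h)\ge C^{-1}\sum_{m\in\mathbb Z}e^{-2a|m-\tau|}\Lambda_m(h)^2 .
\end{equation}

\subsection{The case $d<a$}\label{A2}

Here $f=\eps^2$ and $\eps=e^{-d\sigma}$. Translate $s$ by $\sigma$, so that $U=U_{y_0,z_1}$ and $h/\eps\to\hat h$ locally. Note that $U\hat h$ decays exponentially at both ends of $\Cyl$, as $d<a$.

By \eqref{psieq}, $\psi/\eps$ converges to a bounded function $\hat\phi$ which is orthogonal to the $V^\alpha$ and satisfies
\[
(L_0-\kappa qU^{q-1})\hat\phi+E^1_{\hat h}U=\textstyle\sum_\alpha\hat c^\alpha V^\alpha .
\]
Integrating against $\pd_\alpha U$ and using Lemma \ref{slice} gives $\hat c^\alpha=0$. Since $L_0\hat\phi$ decays exponentially, so does $\hat\phi$. Thus $\hat\phi$ is the critical point of $\mathcal Q(\hat h,\cdot)$.

We have $\psi=O(\eps)$ on all of $K_1$. So \eqref{NZ} and \eqref{Jbound} allow dominated convergence, and
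\[
\frac{D_1^\alpha}{f}\longrightarrow\int_\Cyl\Bigl(\pd_\alpha U\,E^2_{\hat h}U+\hat\phi\,E^1_{\hat h}\pd_\alpha U-\tfrac12\kappa q(q-1)U^{q-2}\hat\phi^2\,\pd_\alpha U\Bigr)\dd V_0 .
\]
The right side is the derivative of $\mathcal Q(\hat h,\hat\phi)$ in the parameters of $U$, with $\hat\phi$ held fixed. As $\hat\phi$ is a critical point depending smoothly on these parameters, it equals $\pd_\alpha Q_{y_0,z_1}(\hat h)$.

Define $P(\xi,\lambda)=-Q_{y_0,z_1}(\hat h)$, which is positive by \eqref{lower}. The substitution $x=\xi+\lambda\hat x$ turns \eqref{round} into a fixed round metric. So Lemma \ref{TT} gives
\[
P(\xi,\lambda)=\tfrac b8\bigl\|H_d(\xi+\lambda\hat x)^{TT}\bigr\|^2,
\]
computed on a fixed sphere. Now $H_d(\xi+\lambda\hat x)$ is a homogeneous polynomial of degree $d$ in $(\xi,\lambda)$. Its coefficients are trace-free polynomials in $\hat x$ of degree at most $d$, and these lie in $H^1(\Sph^n)$ because $d<a$. Hence $P$ is a homogeneous polynomial of degree $2d=\mu$, as required.

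\subsection{The case $d=a$}\label{A3}

Here $f=\sigma\eps^2$ and $\eps=e^{-a\sigma}$. Put $A=A_1^-=\eps(2\lambda)^a$. Near $s=\tau_1$ we have $\psi=O(\eps)=o(f^{1/2})$, so $\int N_1Z=o(f)$. By \eqref{Jbound}, the integral of $J$ over $s\ge\tau_1$ is $O(\eps f^{1/2})=o(f)$, and $J=O(\eps^2)$ on $[0,\tau_1]$.

Consider slices with $s\to\infty$ and $\tau_1-s\to\infty$. Near them, \eqref{tails} gives
\[
e_1=A\Upsilon+o(\eps),\qquad \pd_\alpha e_1=\pd_\alpha A\,\Upsilon+o(\eps),
\]
where $\Upsilon=E^1_{\hat h}e^{as}$ is independent of $s$. By \eqref{psieq}, $\psi/A$ converges to the unique bounded solution of $L_0\hat\phi=-\Upsilon$, which is $\hat\phi=-(\Delta_\theta+a^2)^{-1}\Upsilon$. Therefore $J=-2\fm A\,\pd_\alpha A+o(\eps^2)$ on these slices, where the constant $\fm$ is defined by
\[
-2\fm=\int_{\Sph^{n-1}}\bigl(e^{as}E^2_{\hat h}e^{as}+\hat\phi\Upsilon\bigr)\dd\theta .
\]
Integrating over $[0,\tau_1]$ gives $D_1^\alpha=-\fm\sigma\,\pd_\alpha(A^2)+o(f)$. This is the required formula, with $P=\fm(2\lambda)^{n-2}$.

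To see that $\fm>0$, consider $Q_{\tau,0}(\chi\hat h)$ as $\tau\to\infty$, now with $U=U_{\tau,0}$ and $A=(2e^{-\tau})^a$. The function $E^1_{\chi\hat h}U$ is $O(e^{-a\tau})$ on $\Cyl$. On bounded functions, $L_0-\kappa qU^{q-1}$ is a compact perturbation of $L_0$, and it is independent of $\tau$ up to translation. So the critical point $\phi_\tau$ is also $O(e^{-a\tau})$. The calculation just made now applies to the integrand of
\[
Q_{\tau,0}(\chi\hat h)=\tfrac12\int_\Cyl\bigl(UE^2_{\chi\hat h}U+\phi_\tau E^1_{\chi\hat h}U\bigr)\dd V_0,
\]
and gives $Q_{\tau,0}(\chi\hat h)=-\fm\tau A^2+o(\tau e^{-2a\tau})$. But the terms $1\le m\le\tau$ of \eqref{lower} give $-Q_{\tau,0}(\chi\hat h)\ge C^{-1}\tau e^{-2a\tau}$. So $\fm>0$.

\subsection{The case $d>a$}\label{A4}

Here $f=\eps^2$ and $\eps=e^{-a\sigma}$, and again we put $A=A_1^-=\eps(2\lambda)^a$. Near $s=\tau_1$ we have $e_1=o(\eps)$. So $\psi=o(\eps)$ there, by \eqref{psieq} and Lemma \ref{kernel}(ii), and hence $\int N_1Z=o(f)$. On $K_1$ we have $\psi=O(\eps)$ and $U=O(\eps e^{as})$. Thus \eqref{Jbound} gives $J=O(fe^{-(d-a)s})$, and we may take limits on compact subsets of $X'$.

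There $W_1/A\to\chi e^{as}$, and
\[
e_1/A\to e_\infty:=L_{\gamma'}(\chi e^{as})=O(e^{-(d-a)s}).
\]
By \eqref{psieq}, $\psi/A$ converges to the unique bounded solution $\hat\phi$ of $L_{\gamma'}\hat\phi=-e_\infty$. By the maximum principle on the end, $\hat\phi$ decays exponentially, and then so do its derivatives. So $\Gamma=\chi e^{as}+\hat\phi$ corresponds to the Green's function of the conformal Laplacian of $M'$ at $m'$, and is positive. Write $\Gamma=e^{as}v$, so that $v=1+O(e^{-a_1s})$ for some $a_1>a$.

Dominated convergence gives $D_1^\alpha=-2\fm A\,\pd_\alpha A+o(f)$, where
\[
-2\fm=\lim_{r\to\infty}\int_{s\le r}\Gamma\,L_{\gamma'}(\chi e^{as})\,\dd V_{\gamma'}=\lim_{r\to\infty}e^{2ar}\int_{s=r}\pd_sv\,\dd\theta .
\]
The second equality is Green's formula. This is the required expansion, with $P=\fm(2\lambda)^{n-2}$.

It remains to prove that $\fm>0$. The metric $\Gamma^{2/a}\gamma'$ on $X'$ is complete and scalar-flat. In the Cartesian coordinates $\rho\theta$, where $\rho=e^s$, it is $v^{2/a}\exp h$. So it is asymptotically flat of order greater than $a$. Because $h$ is trace-free and tangential, its contribution to the ADM integrand vanishes to first order. The quadratic terms are $o(\rho^{1-n})$, and the remaining term is $-\frac2a(n-1)\pd_\rho v$. Hence the ADM mass is a positive multiple of $\fm$.

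By Theorem \ref{pmt}, $\fm>0$ unless $X'$ is conformal to $\R^n$. In that case $M'$ would be simply connected and conformally flat, and so conformal to the round sphere by Kuiper's theorem. This was excluded. The proof of Proposition \ref{end} is complete.\hfill$\square$

\end{document}
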